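\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cP}{{\mathcal P}}

\title[Spacings for point scatterers]{No level repulsion for strongly coupled arithmetic point scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spectrum of the Laplacian perturbed by a delta potential on a rational flat torus of dimension two. The strong coupling limit of this model was introduced in order to obtain level repulsion. We show that on rational tori it leaves the spacing statistics unchanged, as does every other slowly varying coupling. Almost every new eigenvalue is much closer to an old one than the mean spacing, and its eigenfunction is asymptotically a Laplace eigenfunction. At strong coupling we also find the limit law of the displacement: it is the multiplicity divided by a Cauchy random variable. Its typical size is therefore $(\log x)^{0.346\ldots}$, against a mean spacing of order $(\log x)^{1/2}$. For the square torus we deduce, unconditionally, that there is no level repulsion.
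\end{abstract}

\maketitle

\section{Introduction}

The distribution of spacings between energy levels is the standard test for quantum chaos. The levels of a generic integrable system are expected to behave like a Poisson process \cite{BT}. For small $s$, a proportion about $s$ of the spacings should then be less than $s$ times the mean. For a chaotic system this proportion is expected to be $o(s)$, a phenomenon called \emph{level repulsion}.

\v{S}eba \cite{Se} proposed that a single delta potential suffices to create repulsion in an integrable billiard. Shigehara \cite{Sh} observed that, in dimension two, a potential of fixed strength is too weak for this, and Rudnick and Uebersch\"ar \cite{RU} proved so on flat tori. The remedy is to let the strength drift with the energy. In the resulting \emph{strong coupling limit}, repulsion is predicted for generic aspect ratios \cite{Sh,BGS}.

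Much of the rigorous work on strongly coupled scatterers concerns the eigenfunctions on the square torus \cite{KU,KR,KLR,KeU}. To our knowledge the spacing statistics of this model have remained open. Does strong coupling produce repulsion on an arithmetic torus? How far do the eigenvalues actually move? We answer these questions by means of an idea that Kurlberg and Rosenzweig \cite{KR} introduced to construct scars.

\subsection{Toral point scatterers}
Let $Q$ be a primitive positive definite integral binary quadratic form of discriminant $D$. Give $\R^2/2\pi\Z^2$ the flat metric for which $e^{i\xi\cdot\theta}$, $\xi\in\Z^2$, has Laplace eigenvalue $Q(\xi)$. Up to scaling, every rational torus arises in this way. We normalize the area to be one and place the scatterer at the origin. Put
\[
r(n):=\#\{\xi\in\Z^2:Q(\xi)=n\},
\]
and let $\cN=\{0=n_0<n_1<\cdots\}$ be the set of \emph{old} eigenvalues, that is, of $n$ with $r(n)>0$. Let $N(x)$ count the positive ones up to $x$. The mean spacing
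\[
\Delta_x:=x/N(x)
\]
is of order $\sqrt{\log x}$. We say that a property holds for \emph{almost all} $m$ if it fails for only $o(N(x))$ elements $m\le x$ of $\cN$, as $x\to\infty$.

With $\kappa:=2\pi/\sqrt{|D|}$, define
\[
\Psi(z):=\lim_{X\to\infty}\Big(\sum_{0\le n\le X}\frac{r(n)}{n-z}-\kappa\log X\Big).
\]
On each gap $(n_{j-1},n_j)$ this function increases from $-\infty$ to $+\infty$. A \emph{coupling} is a real sequence $(c_j)_{j\ge1}$, and the \emph{new} eigenvalues are the solutions of
\begin{equation}\label{eq:spec}
\Psi(\lambda_j)=c_j,\qquad n_{j-1}<\lambda_j<n_j.
\end{equation}
The eigenfunction $g_\lambda$ belonging to a new eigenvalue $\lambda$ is the $L^2$-normalization of the Green's function $\sum_\xi e^{i\xi\cdot\theta}/(Q(\xi)-\lambda)$.

A constant sequence corresponds to a fixed self-adjoint realization of the delta potential; this is \emph{weak coupling}. The coupling is \emph{strong}, with parameter $c\in\R$, if
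\begin{equation}\label{eq:strong}
c_j=-\kappa\log n_j+c+O\big((\log n_j)^{-1/2}\big).
\end{equation}
This includes the definition by truncation used in \cite{KR}; see \S\ref{sec:speceq}. We call a coupling \emph{slowly varying} if
\begin{equation}\label{eq:slow}
c_{j+1}-c_j=O\big((\log n_j)^{-1/2}\big).
\end{equation}
Weak and strong couplings are slowly varying. Some condition of this kind is necessary, since any interlacing sequence solves \eqref{eq:spec} for suitable $c_j$.

For $m\in\cN$, let $\lambda(m)$ be the new eigenvalue nearest to $m$ (the smaller one in case of a tie), and let
\[
\psi_m(\theta):=r(m)^{-1/2}\sum_{Q(\xi)=m}e^{i\xi\cdot\theta}.
\]
Our first result is that no slowly varying coupling changes the spacing statistics.

\begin{thm}\label{thm:main}
Let $Q$ be as above, and let the coupling be slowly varying.
\begin{enumerate}
\item For every $\epsilon>0$, almost all $m$ satisfy
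\[
|\lambda(m)-m|\le\epsilon\Delta_x,\qquad |\langle g_{\lambda(m)},\psi_m\rangle|\ge1-\epsilon .
\]
\item Fix $k\ge1$, and put
\[
S_j:=\Big(\frac{n_{j+i}-n_{j+i-1}}{\Delta_x}\Big)_{i=1}^k,\qquad
S_j':=\Big(\frac{\lambda_{j+i}-\lambda_{j+i-1}}{\Delta_x}\Big)_{i=1}^k .
\]
For every bounded uniformly continuous function $f$ on $\R^k$,
\[
\lim_{x\to\infty}\frac1{N(x)}\sum_{1\le j\le N(x)}\big(f(S_j')-f(S_j)\big)=0 .
\]
\end{enumerate}
\end{thm}

At strong coupling we can determine the displacement precisely.

\begin{thm}\label{thm:cauchy}
Let the coupling be strong, with parameter $c$. For all real $a<b$,
\[
\frac1{N(x)}\#\Big\{m\in\cN,\ m\le x:\ a<\frac{r(m)}{\lambda(m)-m}\le b\Big\}
\to\int_a^b\frac{\kappa\,dt}{(t+c)^2+\pi^2\kappa^2}
\]
as $x\to\infty$. Moreover, almost all $m$ satisfy
\[
|\lambda(m)-m|=(\log x)^{\frac12\log2+o(1)} .
\]
\end{thm}

The Cauchy law also holds for \v{S}eba's billiard in a rational rectangle; see Remark~\ref{rem:rect}.

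Freiberg, Kurlberg and Rosenzweig \cite{FKR} showed that a conjecture of Hardy--Littlewood type implies Poisson spacings for the old eigenvalues of the square torus (see \cite{He} for general $Q$). By Theorem~\ref{thm:main}, it then implies Poisson spacings at strong coupling as well. No conjecture is needed to rule out repulsion.

\begin{thm}\label{thm:norep}
Let $Q(\xi)=\xi_1^2+\xi_2^2$. There are absolute constants $C_1,C_2>0$ such that, for every slowly varying coupling, every $s\in(0,1]$ and all sufficiently large $x$,
\[
C_1s\le\frac1{N(x)}\#\{1\le j\le N(x):\lambda_{j+1}-\lambda_j\le s\Delta_x\}\le C_2s .
\]
\end{thm}

\subsection{Discussion}
At weak coupling, the equality of the old and new spacing distributions is the theorem of Rudnick and Uebersch\"ar \cite{RU}; see also the survey \cite{U}. They prove it by showing that the mean of $n_j-\lambda_j$ is $o(\Delta_x)$. At strong coupling that estimate is false. By Theorem~\ref{thm:cauchy}, a positive proportion of the $\lambda_j$ lie next to the left endpoint of their gap, and a positive proportion lie next to the right endpoint. The spacings are unaffected because these two alternatives occur in long runs. The typical ratio of displacement to mean spacing is $(\log x)^{-0.153\ldots}$, so the effect would be hard to see numerically.

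Kurlberg and Rosenzweig \cite{KR} used sieve methods to find old eigenvalues of bounded multiplicity with a neighbour of much larger multiplicity. They showed that such a neighbour forces a new eigenvalue to be close, whatever the coupling, and that the eigenfunction then keeps about half of its mass on one circle of frequencies. Kurlberg, Lester and Rosenzweig \cite{KLR} later obtained full concentration. Both papers deal with sequences of density zero. We show that, on the scale of the mean spacing, the mechanism of \cite{KR} acts on almost every eigenvalue.

In the work of Keating and Uebersch\"ar \cite{KeU} on the entropy of eigenfunctions, the size of the distance from a new eigenvalue to the old spectrum enters as a parameter. Theorem~\ref{thm:cauchy} gives its typical value under \eqref{eq:strong}.

\subsection{Level repulsion in some other models}
On an irrational rectangular torus the multiplicities are bounded. The mechanism described here is then absent, and our results do not conflict with the predictions of \cite{Sh,BGS}. In dimension three no drift of the coupling is needed: the mean displacement is half the mean spacing \cite{RU}, and the spacing statistics on the cubic torus have recently been studied by Lutsko \cite{Lu}.

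\subsection{Outline of the proofs}
Subtracting the spectral equations in the two gaps next to $m$ eliminates both the coupling and the unknown regular part of $\Psi$. This gives a form of the nearby zeros lemma of \cite{KR}: if $|\lambda(m)-m|$ is comparable to $\Delta_x$, then no neighbour of $m$ has much larger multiplicity than $m$. Two such eigenvalues $m$ that are close together must have comparable multiplicities. An upper bound sieve shows that this is rare, because $\log r(n)$ fluctuates by about $\sqrt{\log\log x}$. The exceptional $m$ are therefore widely separated, and so they have density zero. In particular, we never have to construct the neighbours of large multiplicity.

For Theorem~\ref{thm:cauchy} we use that the real values of a function such as $\Psi$ follow a Cauchy law, a principle which goes back to Boole and was put in general form by Aizenman and Warzel \cite{AW}. A fractional moment estimate shows that, away from its poles, $\Psi$ is nearly constant on most intervals containing many old eigenvalues. A theorem of Matom\"aki and Radziwi{\l}{\l} \cite{MR} then lets us sample it at the old eigenvalues. Theorem~\ref{thm:norep} needs in addition a uniform version of the lower bound of Hooley \cite{Ho3} and Indlekofer \cite{In} for pairs of sums of two squares.

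Section~\ref{sec:background} collects the results that we quote, and Section~\ref{sec:aux} contains auxiliary lemmas. The three theorems are proved in Sections~\ref{sec:proof1}, \ref{sec:proof2} and~\ref{sec:proof3}.

\section{Background}\label{sec:background}

Throughout, $x$ is large and
\[
\ell:=\sqrt{\log x},\qquad L:=\log\log x .
\]
The divisor function is denoted by $\tau$. Implied constants may depend on $Q$.

\subsection{The spectral equation}\label{sec:speceq}
The remainder $P(t):=\sum_{0\le n\le t}r(n)-\kappa t$ satisfies the classical bound $P(t)\ll(1+t)^{1/3}$. Hence $n_j-n_{j-1}\ll n_j^{1/3}$, and \eqref{eq:strong} implies \eqref{eq:slow}. By partial summation,
\begin{equation}\label{eq:Psi}
\Psi(z)=-\kappa\log(-z)+\int_0^\infty\frac{P(t)}{(t-z)^2}\,dt,\qquad z\notin[0,\infty).
\end{equation}

In \cite{KR} the strongly coupled eigenvalue in $(n_{j-1},n_j)$ is defined by
\[
\sum_{|n-n_j|<n_j^\eta}r(n)\Big(\frac1{n-\lambda}-\frac n{n^2+1}\Big)=c,
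\]
with a fixed $\eta<1$ close to $1$. For any $\eta\in(1/3,1)$ and $\lambda$ in this gap, partial summation over the remaining $n$ gives
\[
\Psi(\lambda)-\sum_{|n-n_j|<n_j^\eta}\frac{r(n)}{n-\lambda}=-\kappa\log n_j+O(n_j^{1/3-\eta}).
\]
The terms $r(n)n/(n^2+1)$ in the window contribute $O(n_j^{\eta-1})$. This definition therefore satisfies \eqref{eq:strong}.

\subsection{Number theoretic background}
A prime $p$ is \emph{split} or \emph{inert} according as the Kronecker symbol $(D/p)$ is $1$ or $-1$. Let $\cS$ be the set of positive integers in which every inert prime has even exponent. Every positive element of $\cN$ lies in $\cS$.

Bernays \cite{Be} (see also \cite{BG}) proved that $N(x)\sim Bx/\ell$ for some $B=B(Q)>0$. He also proved that only $o(x/\ell)$ integers up to $x$ are represented by the genus of $Q$ but not by $Q$.

Up to the action of the finite unit group, the solutions of $Q(\xi)=n$ correspond to the invertible ideals of norm $n$, in a fixed class, of the quadratic order of discriminant $D$ \cite[\S7]{Cox}. Completing the square in $Q$ and counting ideals in $\Q(\sqrt D)$ shows that
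\begin{equation}\label{eq:rtau}
r(n)\ll\tau(n)\mathbf 1_{\cS}(n)\qquad(n\ge1).
\end{equation}

If $f$ is multiplicative and $0\le f(p^\nu)\le A(\nu+1)$, then \cite[Theorem~01]{HT} gives
\begin{equation}\label{eq:HT}
\sum_{n\le x}f(n)\ll_A\frac x{\log x}\exp\Big(\sum_{p\le x}\frac{f(p)}p\Big).
\end{equation}
In particular $\cS$ has $O(x/\ell)$ elements up to $x$, and by \eqref{eq:rtau},
\begin{equation}\label{eq:half}
\sum_{n\le x}\sqrt{r(n)}\ll x(\log x)^{1/\sqrt2-1}.
\end{equation}

We use the following case of \cite[Corollary~1.1]{MR}. Let $f$ be a fixed multiplicative function with values in $[-1,1]$, supported on $\cS$. If $U/\sqrt{\log X}\to\infty$ and $U\ll\log X$, then
\begin{equation}\label{eq:MR}
\frac1U\sum_{t<n\le t+U}f(n)=\frac1X\sum_{X<n\le2X}f(n)+o\Big(\frac1{\sqrt{\log X}}\Big)
\end{equation}
for all $t\in[X,2X]$ outside a set of measure $o(X)$.

Finally, for $Q(\xi)=\xi_1^2+\xi_2^2$, let $\eta_a(q)$ be the number of solutions of $Q(\xi)\equiv a\pmod q$. Tolev \cite{To} proved that, uniformly in $a$ and $q\le t$,
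\begin{equation}\label{eq:Tolev}
\sum_{\substack{1\le n\le t\\ n\equiv a\,(q)}}r(n)=\pi\frac{\eta_a(q)}{q^2}\,t
+O_\epsilon\big((q^{1/2}+t^{1/3})(a,q)^{1/2}t^\epsilon\big).
\end{equation}

\subsection{Sieve method results}
We need the fundamental lemma in the following form.

\begin{lem}\label{lem:sieve}
For every $A\ge2$ there is $s_0\ge1$ with the following property. Let $(a_n)$ be non-negative and finitely supported, and let $X>0$. For each prime $p<z$, let $f_p:\Z\to[0,1]$ and $0\le\gamma_p\le\min(A/p,1-1/A)$. For $d\mid\prod_{p<z}p$, define $R_d$ by
\[
\sum_na_n\prod_{p\mid d}f_p(n)=X\prod_{p\mid d}\gamma_p+R_d .
\]
Then, with $V:=\prod_{p<z}(1-\gamma_p)$,
\[
\Big|\sum_na_n\prod_{p<z}(1-f_p(n))-XV\Big|\le\frac12XV+\sum_{d\le z^{s_0}}|R_d| .
\]
\end{lem}

For $f_p$ with values in $\{0,1\}$ this follows from \cite[Fundamental Lemma~6.3]{IK}. The pointwise inequalities satisfied by the sieve weights are affine in each $f_p(n)$, so they extend to values in $[0,1]$. We always take $z=x^{1/(100s_0)}$, and we put $f_p=\gamma_p=0$ at primes that are not used.

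Let $\mathfrak S(h):=\prod_{p\mid h}(1+3/p)$, and recall that $\sum_{h\le H}\mathfrak S(h)^3\ll H$.

\begin{cor}\label{cor:tuples}
For $1\le H\le\log x$ and $m\in\cN$, let $R(m):=\#(\cN\cap(m,m+H])$. Then, summing over $m\in\cN$ with $1\le m\le x$,
\[
\sum_mR(m)\ll\frac{Hx}{\ell^2},\qquad \sum_mR(m)(R(m)-1)\ll\frac{H^2x}{\ell^3}.
\]
\end{cor}

\begin{proof}
Let $k\in\{2,3\}$, let $0=h_1<\dots<h_k\le H$, and let $h$ be the product of the differences of these shifts. For inert $p>10$, let $f_p(n)$ be the indicator that $p\,\|\,n+h_i$ for some $i$, and let $\gamma_p$ be its mean. Then $\gamma_p\le3/p$, with $\gamma_p=k(p^{-1}-p^{-2})$ when $p\nmid h$, and $R_d\ll d^2$. By Lemma~\ref{lem:sieve}, the number of $n\le x$ with all $n+h_i\in\cS$ is $O(\mathfrak S(h)x/\ell^k)$. Now sum over the shifts, using H\"older's inequality when $k=3$.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

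\subsection{Nearby zeros}
The next lemma is a variant of the one in \cite[\S3.1]{KR}. It allows different couplings in the two gaps, and it controls the product of the two distances.

\begin{lem}\label{lem:nearby}
Let the coupling be slowly varying. There is a constant $C_0$, depending on the coupling, such that the following holds for $m=n_j\in[\sqrt x,x]$. Put $\delta_-:=m-\lambda_j$, $\delta_+:=\lambda_{j+1}-m$ and $\delta:=\min(\delta_-,\delta_+)$. Then
\begin{equation}\label{eq:nearby1}
\sum_{n\ne m}\frac{r(n)}{|n-\lambda_j|\,|n-\lambda_{j+1}|}\le\frac{r(m)}{\delta_-\delta_+}\Big(1+C_0\frac\delta\ell\Big).
\end{equation}
In particular, if $n\in\cN$ and $u:=|n-m|>0$, then
\begin{equation}\label{eq:nearby2}
\frac{r(n)}{r(m)}\le\frac u\delta\Big(1+\frac u\delta\Big)\Big(1+C_0\frac\delta\ell\Big).
\end{equation}
\end{lem}

\begin{proof}
Subtracting the two equations \eqref{eq:spec} gives
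\[
\frac{c_{j+1}-c_j}{\delta_-+\delta_+}=\sum_{n\in\cN}\frac{r(n)}{(n-\lambda_j)(n-\lambda_{j+1})}.
\]
The term $n=m$ equals $-r(m)/(\delta_-\delta_+)$. All other terms are positive, because $m$ is the only old eigenvalue between $\lambda_j$ and $\lambda_{j+1}$. By \eqref{eq:slow} we have $|c_{j+1}-c_j|\le C_0/\ell$. Since $r(m)\ge1$ and $\delta_-\delta_+/(\delta_-+\delta_+)\le\delta$, we obtain \eqref{eq:nearby1}.

If $n>m$, the term of $n$ in \eqref{eq:nearby1} is at least $r(n)/(u(u+\delta_-))$, and \eqref{eq:nearby2} follows. The case $n<m$ is symmetric.
\end{proof}

\subsection{Neighbouring multiplicities}
Let $\cP$ be the set of split primes in $(\log x,x^{1/L}]$. By Mertens' theorem in progressions,
\begin{equation}\label{eq:mertens}
\sum_{p\in\cP}\frac1p=\frac L2+O(\log L),\qquad
\sum_{\substack{p\le x\text{ split}\\ p\notin\cP}}\frac1p\ll\log L .
\end{equation}
Let $n_\cP$ be the product of the primes in $\cP$ that divide $n$, and let $\omega_\cP(n)$ be their number. Call $n\in\cN\cap[1,x]$ \emph{typical} if
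\[
n_\cP\le x^{1/10}\qquad\text{and}\qquad
\Big|\frac{\log r(n)}{\log2}-\omega_\cP(n)\Big|\le L^{1/4}.
\]

\begin{lem}\label{lem:typical}
Almost all $n$ are typical, and almost all $n$ satisfy $r(n)=(\log x)^{\frac12\log2+o(1)}$.
\end{lem}

\begin{proof}
Let $d\le\sqrt x$ be a split prime or a square. If $n\in\cS$ and $d\mid n$, then $n/d\in\cS$. Hence $d$ divides $O(x/(d\ell))$ elements of $\cS$ up to $x$. Using \eqref{eq:mertens} and Markov's inequality, we find that almost all $n$ have the following three properties.
\begin{itemize}
\item We have $n_\cP\le x^{1/10}$, since the mean of $\log n_\cP$ is $O((\log x)/L)$.
\item At most $L^{1/5}$ split primes outside $\cP$ divide $n$. (At most one prime factor of $n$ exceeds $\sqrt x$.)
\item The largest square dividing $n$ is at most $L^2$. (Squares exceeding $\sqrt x$ divide $O(x^{3/4})$ integers up to $x$.)
\end{itemize}
Every prime dividing the squarefree part of $n$ is split or divides $D$. For $n$ as above, \eqref{eq:rtau} therefore gives $r(n)\ll L^22^{\omega_\cP(n)+L^{1/5}}$.

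For the lower bound, choose an ideal of norm $n$ in the class belonging to $Q$. Each $p\mid n_\cP$ divides $n$ exactly once, so exactly one prime $\mathfrak p$ above $p$ divides this ideal. Sort these primes $\mathfrak p$ by ideal class. From each class choose a subset whose size is divisible by the class number $h(D)$, and replace the chosen primes by their conjugates. This preserves the norm and the class, and different choices give different ideals. A set of $k$ elements has $\gg_D2^k$ subsets of size divisible by $h(D)$. Hence $r(n)\gg2^{\omega_\cP(n)}$, and $n$ is typical for large $x$.

Finally, for fixed $v>0$, \eqref{eq:HT} and \eqref{eq:mertens} give
\[
\sum_{n\le x,\ n\in\cS}v^{\omega_\cP(n)}\ll\frac x\ell(\log x)^{(v-1)/2+o(1)}.
\]
Taking $v$ on either side of $1$, Markov's inequality shows that $\omega_\cP(n)=(\frac12+o(1))L$ for almost all $n$.
\end{proof}

\begin{lem}\label{lem:comparable}
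Fix $K,M\ge1$. The number of pairs of typical elements $n<n'\le n+M\ell$ with $K^{-1}\le r(n')/r(n)\le K$ is $o(N(x))$.
\end{lem}

\begin{proof}
Write $n'=n+h$, $a=n_\cP$ and $b=n'_\cP$. For large $x$ the primes in $\cP$ exceed $h$, so $a$ and $b$ are coprime. Also $a,b\le x^{1/10}$ and
\begin{equation}\label{eq:close}
|\omega_\cP(a)-\omega_\cP(b)|\le3L^{1/4}.
\end{equation}

Fix $h,a,b$. We apply Lemma~\ref{lem:sieve} to the integers $n\le x$ with $a\mid n$ and $b\mid n+h$, taking $X=x/(ab)$. At inert primes we use the functions $f_p$ from the proof of Corollary~\ref{cor:tuples}. For $p\in\cP$ with $p\nmid ab$, we let $f_p$ be the indicator of $p\mid n(n+h)$, so that $\gamma_p=2/p$. Since $R_d\ll d^2$ and $X\ge x^{4/5}$, the remainders are negligible. The number of admissible $n$ is therefore
\[
\ll\mathfrak S(h)\frac x{\ell^2}\,\Pi(a,b),\qquad
\Pi(a,b):=\frac1{ab}\prod_{p\in\cP,\ p\nmid ab}\Big(1-\frac2p\Big).
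\]

Let $Y_p$, $p\in\cP$, be independent random variables taking the values $1,-1,0$ with probabilities $1/p,1/p,1-2/p$. Then $\Pi(a,b)$ is the probability that $Y_p=1$ exactly for $p\mid a$ and $Y_p=-1$ exactly for $p\mid b$. So the sum of $\Pi(a,b)$ over the pairs satisfying \eqref{eq:close} is at most
\[
\mathbb P\Big(\Big|\sum_{p\in\cP}Y_p\Big|\le3L^{1/4}\Big).
\]
The variables are bounded, and their sum has variance $(1+o(1))L$. By the central limit theorem this probability tends to zero. Summing over $h\le M\ell$ gives $o(x/\ell)$ pairs.
\end{proof}

\begin{prop}\label{prop:heavy}
Fix $K,M\ge1$. Let $\mathcal E$ be the set of $m\in\cN\cap[1,x]$ such that $r(n)\le Kr(m)$ for all $n\in\cN$ with $|n-m|\le M\ell$. Then
\[
\#\mathcal E\le\frac x{M\ell}+o(N(x)).
\]
\end{prop}

\begin{proof}
If $m,m'\in\mathcal E$ and $|m-m'|\le M\ell$, then $K^{-1}\le r(m')/r(m)\le K$. Remove from $\mathcal E$ the elements that are not typical, and those belonging to a pair counted in Lemma~\ref{lem:comparable}. This removes $o(N(x))$ elements. Any two of the remaining ones are more than $M\ell$ apart.
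\end{proof}

\subsection{Short intervals}
The following lemma is needed only for Theorem~\ref{thm:cauchy}.

\begin{lem}\label{lem:short}
Suppose that $U/\ell\to\infty$ and $U\le\log x$. For all $t\in[0,x]$ outside a set of measure $o(x)$, the interval $(t,t+U]$ contains $(1+o(1))U/\Delta_x$ elements of $\cN$.
\end{lem}

\begin{proof}
A set of at most $\epsilon^2x/\ell$ integers has at most $\epsilon U/\ell$ elements in $(t,t+U]$, except for a set of $t$ of measure at most $\epsilon x$. By Bernays' theorem we may therefore replace $\cN$ by the set $\mathcal G$ of positive integers represented by the genus of $Q$. These are the positive integers represented by $Q$ over every $\Z_p$.

Write $n=en'$, where every prime factor of $e$ divides $2D$ and $(n',2D)=1$. The sum of $e^{-1/2}$ over all such $e$ converges. Hence the $n\in\mathcal G$ up to $2x$ with $e>e_0$ number $O(e_0^{-1/2}x/\ell)$, and it suffices to treat each fixed $e$.

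For fixed $e$, we have $en'\in\mathcal G$ if and only if $n'\in\cS$ and the square classes of $n'$ in the groups $\Z_p^\times$, $p\mid2D$, satisfy conditions depending only on $e$. The indicator of this event is a fixed linear combination of the functions $\chi'(n')\mathbf 1_\cS(n')$, where $\chi'$ runs over the real characters modulo $8|D|$. We apply \eqref{eq:MR} to each of these, with $X/e$ and $U/e$ in place of $X$ and $U$. For $X\asymp x$, and for all $t\in[X,2X]$ outside a set of measure $o(x)$, this gives
\[
\#(\cN\cap(t,t+U])=\frac UX\big(N(2X)-N(X)\big)+o\Big(\frac U\ell\Big)=(1+o(1))\frac U{\Delta_x}.
\]
To finish, cover $[\epsilon x,x]$ by finitely many dyadic intervals and let $\epsilon\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

\subsection{The displacement}
Fix $\epsilon>0$ and $M\ge1$. Suppose that $m\in[\sqrt x,x]$ and $\delta=|\lambda(m)-m|\ge\epsilon\ell$. By \eqref{eq:nearby2}, every $n\in\cN$ with $|n-m|\le M\ell$ satisfies $r(n)\le Kr(m)$, where
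\[
K:=1+\Big(1+\frac M\epsilon\Big)\Big(\frac M\epsilon+C_0M\Big).
\]
By Proposition~\ref{prop:heavy} there are at most $x/(M\ell)+o(N(x))$ such $m$. Since $M$ is arbitrary, their number is $o(N(x))$. As $\Delta_x\asymp\ell$, this proves the first inequality of the theorem.

\subsection{The spacings}\label{sec:spacings}
We may now choose $\epsilon=\epsilon(x)$ tending to zero so slowly that $\epsilon\ell\ge1$ and almost all $m$ satisfy $|\lambda(m)-m|\le\epsilon^4\ell$. Call an index $j$ \emph{regular} if $n_j\in[\sqrt x,x]$, if $|\lambda(n_j)-n_j|\le\epsilon^4\ell$, and if both gaps adjacent to $n_j$ have length in $[\epsilon\ell,\ell/\epsilon]$. There are $O(\epsilon x/\ell)$ shorter gaps by Corollary~\ref{cor:tuples}, and $O(\epsilon x/\ell)$ longer gaps trivially. So all but $o(N(x))$ indices $j\le N(x)$ are regular, and these form $o(N(x))$ maximal runs of consecutive integers.

Write $\lambda(n_j)=\lambda_{j+\iota_j}$ with $\iota_j\in\{0,1\}$. If $j$ and $j+1$ are regular, then $(\iota_j,\iota_{j+1})\ne(1,0)$. Indeed, otherwise $\lambda_{j+1}$ would be within $\epsilon^4\ell$ of both ends of its gap. Thus $\iota_j$ changes at most once in each run.

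Let $J$ be the set of $j$ such that $j-1,j,\dots,j+k$ are all regular and have the same value of $\iota$. We have shown that $\#J=N(x)-o(N(x))$. For $j\in J$,
\[
S'_{j+\iota_j}=S_j+O(\epsilon^4).
\]
The map $j\mapsto j+\iota_j$ is injective on $J$, so its image contains all but $o(N(x))$ of the indices up to $N(x)$. Part (2) of the theorem follows.

\subsection{The eigenfunctions}
Let $j\in J$ and $m=n_j$. We treat the case $\iota_j=0$, the other being symmetric. Then $\lambda(m)=\lambda_j$ and $\delta_-\le\epsilon^4\ell$. Since $\iota_{j+1}=0$ as well, $\lambda_{j+1}$ is within $\epsilon^4\ell$ of $n_{j+1}$, and so
\[
\epsilon\ell/2\le\delta_+\le\ell/\epsilon .
\]
Every $n\in\cN$ other than $m$ satisfies $|n-\lambda_j|\ge\epsilon\ell/2$. Hence
\[
|n-\lambda_{j+1}|\le|n-\lambda_j|+\delta_-+\delta_+\le5\epsilon^{-2}|n-\lambda_j| .
\]
By Parseval's identity and \eqref{eq:nearby1},
\[
\frac1{|\langle g_{\lambda_j},\psi_m\rangle|^2}-1
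=\frac{\delta_-^2}{r(m)}\sum_{n\ne m}\frac{r(n)}{(n-\lambda_j)^2}
\le\frac5{\epsilon^2}\,\frac{\delta_-}{\delta_+}\,(1+C_0\epsilon^4)\ll\epsilon .
\]
This tends to zero, and the proof of Theorem~\ref{thm:main} is complete. \qed

\section{Proof of Theorem~\ref{thm:cauchy}}\label{sec:proof2}

\subsection{The values of $\Psi$}
We begin with an instance of the principle in \cite{AW}.

\begin{lem}\label{lem:boole}
Let $t$ be uniformly distributed in $[0,x]$. Then $G(t):=\Psi(t)+\kappa\log t$ converges in distribution to the Cauchy law with centre $0$ and scale $\pi\kappa$.
\end{lem}

\begin{proof}
Fix $v>0$. Since $\operatorname{Im}\Psi>0$ in the upper half plane, $e^{iv\Psi}$ is bounded and analytic there. It is therefore the Poisson integral of its boundary values. Let $Y=x^{3/4}$, and let $p_Y(t)=Y/(\pi(t^2+Y^2))$. For $x^{9/10}\le t_0\le x$, \eqref{eq:Psi} and the bound $P(t)\ll(1+t)^{1/2}$ give
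\[
\Psi(t_0+iY)=-\kappa\log t_0+i\pi\kappa+o(1)
\]
uniformly. All but $o(1)$ of the mass of $p_Y(t-t_0)$ lies in $|t-t_0|\le x^{4/5}$, and there $\log t=\log t_0+o(1)$. Consequently
\[
\int_0^\infty p_Y(t-t_0)e^{ivG(t)}\,dt=e^{-\pi\kappa v}+o(1).
\]
Average this over $t_0\in[0,x]$. The convolution $p_Y*\mathbf 1_{[0,x]}$ differs from $\mathbf 1_{[0,x]}$ by $o(x)$ in $L^1$. Hence the mean of $e^{ivG(t)}$ over $[0,x]$ tends to $e^{-\pi\kappa v}$. Negative $v$ follow by conjugation, and L\'evy's continuity theorem completes the proof.
\end{proof}

\subsection{Freezing the regular part}
Put
\[
U:=(\log x)^{0.51},\qquad\rho:=(\log x)^{0.46}.
\]
Divide $[0,x]$ into intervals $I$ of length $U$, discarding at most two shorter pieces at the ends. By Lemma~\ref{lem:short} we can choose the starting point so that all but $o(x/U)$ of the intervals contain $(1+o(1))U/\Delta_x$ old eigenvalues. Let $t_I$ be the centre of $I$, and define
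\[
E(I):=\sum_{n\in\cN}\frac{r(n)}{U^2+(n-t_I)^2}.
\]
Call $I$ \emph{good} if $t_I\ge\sqrt x$ and $E(I)\le(\log x)^{-0.58}$.

\begin{lem}\label{lem:good}
All but $o(x/U)$ of the intervals are good.
\end{lem}

\begin{proof}
Write $E(I)=E_1(I)+E_2(I)$, where $E_1$ contains the terms with $|n-t_I|\le(\log x)^2$. For each $n$, the sum of $(U^2+(n-t_I)^2)^{-1/2}$ over the intervals with $|n-t_I|\le(\log x)^2$ is $O(L/U)$. Since the square root is subadditive, \eqref{eq:half} shows that the mean of $\sqrt{E_1(I)}$ over all intervals is
\[
\ll\frac Ux\cdot\frac LU\sum_{n\le2x}\sqrt{r(n)}\ll L(\log x)^{1/\sqrt2-1}=o\big((\log x)^{-0.29}\big).
\]
Here we used that $1-1/\sqrt2=0.2928\ldots$. From $\sum_{n\le t}r(n)\ll1+t$ we find that the mean of $E_2(I)$ is $O((\log x)^{-2})$. The lemma follows from Markov's inequality.
\end{proof}

Let $I$ be good. Then
\begin{equation}\label{eq:nearmass}
\sum_{|n-t_I|\le2U}r(n)\le5U^2E(I)\le5(\log x)^{0.44}=o(\rho).
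\end{equation}
The function
\[
\Psi_I(t):=\Psi(t)-\sum_{|n-t_I|\le2U}\frac{r(n)}{n-t}
\]
has derivative $O(E(I))$ for $|t-t_I|\le U$. It therefore varies by $O(UE(I))=o(1)$ on this range. Put
\[
Z_I:=\Psi_I(t_I)+\kappa\log t_I-c .
\]
Combining the last two observations, we obtain
\begin{equation}\label{eq:frozen}
\Psi(t)+\kappa\log t_I-c=Z_I+\sum_{|n-t|<\rho}\frac{r(n)}{n-t}+o(1),
\end{equation}
uniformly for good $I$ and for $t\notin\cN$ with $|t-t_I|\le U$. This remains true if we add to the sum any terms with $|n-t|=\rho$.

The points of $[0,x]$ within $\rho$ of $\cN$ form a set of measure $O(\rho x/\ell)=o(x)$. At every other point of a good interval, \eqref{eq:frozen} reads $G(t)-c=Z_I+o(1)$. By Lemmas~\ref{lem:boole} and~\ref{lem:good}, the variable $Z_I$, for a uniformly chosen $I$, converges in distribution to the Cauchy law with centre $-c$ and scale $\pi\kappa$.

\subsection{Conclusion}
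Choose $m$ uniformly in $\cN\cap[1,x]$, and let $I=I(m)$ be the interval containing it. The intervals containing $(1+o(1))U/\Delta_x$ old eigenvalues account for almost all $m$. So the distribution of $I(m)$ differs from the uniform one by $o(1)$ in total variation. It follows that $I(m)$ is good for almost all $m$, and that $Z_{I(m)}$ has the same Cauchy limit. By Corollary~\ref{cor:tuples}, almost all $m$ also have no other old eigenvalue within distance $2\rho$.

Let $m=n_j$ have these two properties. By \eqref{eq:strong}, both $c_j$ and $c_{j+1}$ equal $-\kappa\log t_I+c+o(1)$. Hence \eqref{eq:frozen} gives
\begin{equation}\label{eq:local}
\Psi(t)-c_i=Z_I-\frac{r(m)}{t-m}+o(1)
\end{equation}
for $0<|t-m|\le\rho$ and $i\in\{j,j+1\}$. Also $r(m)=o(\rho)$, by \eqref{eq:nearmass}.

Fix $\epsilon>0$, and suppose that $Z_I\ge\epsilon$. For large $x$, the right side of \eqref{eq:local} is positive on $[m-\rho,m)$, so $\lambda_j<m-\rho$. It is also positive at $t=m+\rho$, so $\lambda_{j+1}\in(m,m+\rho)$. Thus $\lambda(m)=\lambda_{j+1}$, and evaluating \eqref{eq:local} at this point gives
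\[
\frac{r(m)}{\lambda(m)-m}=Z_I+o(1).
\]
If $Z_I\le-\epsilon$, the same argument gives this relation with $\lambda(m)=\lambda_j$. The limiting probability that $|Z_I|<\epsilon$ is $O(\epsilon)$. Letting $\epsilon\to0$ proves the limit law.

Since the limit law has no atom at $0$, we have $|\lambda(m)-m|=r(m)(\log x)^{o(1)}$ for almost all $m$. Lemma~\ref{lem:typical} now gives the last assertion. \qed

\begin{rem}\label{rem:rect}
Let $Q$ be diagonal, and consider the corresponding rectangle $[0,\pi]^2$ with Dirichlet boundary conditions. Place the scatterer at $(\alpha_1,\alpha_2)$, where $\alpha_1/\pi$ and $\alpha_2/\pi$ are irrational. Up to a constant factor, the weights in the spectral equation become
\[
\tilde r(n)=4\sum_{Q(\xi)=n}\sin^2(\xi_1\alpha_1)\sin^2(\xi_2\alpha_2).
\]
We have $0\le\tilde r\le4r$, and $\tilde r(n)>0$ for all but $O(\sqrt x)$ elements of $\cN$ up to $x$. Summing geometric series along lines gives $\sum_{n\le t}\tilde r(n)=\kappa t+O(\sqrt t)$. The proof of the limit law uses no other properties of the weights. So at strong coupling it holds with $\tilde r$ in place of $r$, and $|\lambda(m)-m|\le\rho$ for almost all $m$. The argument of \S\ref{sec:spacings} then shows that the spacing statistics are again unchanged.
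\end{rem}

\section{Proof of Theorem~\ref{thm:norep}}\label{sec:proof3}

In this section $Q(\xi)=\xi_1^2+\xi_2^2$, and $\chi$ is the non-principal character modulo $4$. We need a lower bound for the number of pairs $n,n+h\in\cN$ that is uniform in $h$. The method is classical. We evaluate a correlation of $r$, as in \cite{Mc}, and then damp the large values of $r$ with a sieve, an idea due to Hooley \cite{Ho1}.

\subsection{A correlation sum}
For odd $p$, the image of Haar measure on $\Z_p^2$ under $Q$ has density
\[
\sigma_p(n)=\Big(1-\frac{\chi(p)}p\Big)\sum_{j\ge0}\chi(p)^j\,\mathbf 1_{p^j\mid n}.
\]
The form $Q(\xi')-Q(\xi)$ is equivalent over $\Z_p$ to the $2\times2$ determinant. The standard formula for its local density gives
\begin{equation}\label{eq:sp}
\mathfrak s_p:=\int_{\Z_p}\sigma_p(n)\sigma_p(n+h)\,dn=(1-p^{-2})\sum_{j=0}^{v_p(h)}p^{-j}.
\end{equation}
In particular, $1-p^{-2}\le\mathfrak s_p\le1+p^{-1}$.

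\begin{lem}\label{lem:corr}
Let $4\mid h$ and $0<h\le\log x$, and let $q\le x^{1/10}$ be odd. For every $a$,
\[
\sum_{\substack{x<n\le2x\\ n\equiv1\,(4),\ n\equiv a\,(q)}}r(n)r(n+h)
=\pi^2x\prod_{p>2}\int_{a+q\Z_p}\sigma_p(n)\sigma_p(n+h)\,dn+O(q^2x^{6/7}).
\]
\end{lem}

\begin{proof}
Since $n+h\equiv1\pmod4$, we have
\[
r(n+h)=8\sum_{d\mid n+h,\ d^2<n+h}\chi(d)
\]
unless $n+h$ is a square, in which case there is an error $O(1)$. The squares contribute $O(x^{1/2+\epsilon})$.

For a given odd $d$, the variable $n$ runs over the interval
\[
J_d:=(\max(x,d^2-h),2x]
\]
and over at most one class modulo $4[q,d]$. The greatest common divisor of this class with its modulus is at most $qh$. Put
\[
W_p(j):=\int_{a+q\Z_p}\mathbf 1_{p^j\mid n+h}\,\sigma_p(n)\,dn,\qquad W(d):=\prod_{p>2}W_p(v_p(d)).
\]
We apply \eqref{eq:Tolev}, noting that $\eta_1(4)/4^2=1/2$. The sum in the lemma equals
\begin{equation}\label{eq:corr1}
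4\pi\sum_d\chi(d)W(d)|J_d|+O(qx^{5/6+\epsilon}).
\end{equation}

Define $\beta_p(0):=W_p(0)$ and $\beta_p(j):=p^jW_p(j)-p^{j-1}W_p(j-1)$ for $j\ge1$. For odd $e$ let $\beta(e):=\prod_{p>2}\beta_p(v_p(e))$. Then $dW(d)=\sum_{e\mid d}\beta(e)$. The quantity $p^jW_p(j)$ is constant for $j>v_p(qh)$, so $\beta_p(j)=0$ for $j>v_p(qh)+1$. We always have $|\beta_p(j)|\le p^j$. If $p\nmid qh$, then $\beta_p(0)=1$ and $\beta_p(1)=-\chi(p)/p$. It follows that
\[
\sum_e|\beta(e)|e^{-1/2}\ll(qh)^2 .
\]
Since $\sum_{f>y}\chi(f)/f\ll y^{-1/2}$ for all $y>0$, we deduce that
\[
\sum_{d>Y}\chi(d)W(d)\ll(qh)^2Y^{-1/2}.
\]

The length $|J_d|$ is non-increasing in $d$, and it equals $x$ for $d\le\sqrt x$. By partial summation we may replace it by $x$ in \eqref{eq:corr1}, at a cost of $O((qh)^2x^{3/4})$. Finally,
\[
\sum_d\chi(d)W(d)=\frac\pi4\sum_e\frac{\chi(e)\beta(e)}e
=\frac\pi4\prod_{p>2}\Big(1-\frac{\chi(p)}p\Big)\sum_{j\ge0}\chi(p)^jW_p(j).
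\]
By the definition of $\sigma_p$, the factor at $p$ is the integral in the statement.
\end{proof}

\subsection{Pairs of sums of two squares}

\begin{prop}\label{prop:pairs}
Uniformly for $4\mid h$ and $0<h\le\log x$, there are $\gg x/\log x$ integers $n\in(x,2x]$ with $n,n+h\in\cN$.
\end{prop}

\begin{proof}
For $p\equiv1\pmod4$, let $w_p(n)$ be $1$, $\frac12$ or $0$ according as $v_p(n)$ is $0$, $1$ or at least $2$. Then
\begin{equation}\label{eq:damp}
w_p(n)\sigma_p(n)=(1-1/p)\,\mathbf 1_{p^2\nmid n}.
\end{equation}
We apply Lemma~\ref{lem:sieve} with $a_n=r(n)r(n+h)$ for $n\in(x,2x]$, $n\equiv1\pmod4$. For $p\equiv1\pmod4$ we take
\[
f_p(n)=1-w_p(n)w_p(n+h),
\]
which has period $p^2$. Summing Lemma~\ref{lem:corr} over the classes modulo $q=d^2$ and using \eqref{eq:damp}, we obtain
\[
X=\pi^2x\prod_{p>2}\mathfrak s_p,\qquad
1-\gamma_p=\frac1{\mathfrak s_p}\Big(1-\frac1p\Big)^2\Big(1-\frac{\nu_p}{p^2}\Big),\qquad
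R_d\ll d^6x^{6/7},
\]
where $\nu_p\in\{1,2\}$ is the number of distinct classes among $0$ and $-h$ modulo $p^2$.

By \eqref{eq:sp} we have $\gamma_p\le4/p$, so we may take $A=5$. The same formula gives
\[
XV\gg x\prod_{p<z,\ p\equiv1\,(4)}\Big(1-\frac1p\Big)^2\gg\frac x{\log x}.
\]
The remainders with $d\le x^{1/100}$ sum to $O(x^{0.93})$. Writing $w(n)$ for the product of $w_p(n)$ over $p<z$, $p\equiv1\pmod4$, we conclude that
\[
\sum_{x<n\le2x}r(n)w(n)\,r(n+h)w(n+h)\gg\frac x{\log x}.
\]
The factor $w(n)$ cancels the contribution to $r(n)$ of the primes below $z$. An integer up to $3x$ has $O(1)$ prime factors that are at least $z$, counted with multiplicity. So each summand is $O(1)$, and it vanishes unless $n,n+h\in\cN$.
\end{proof}

\subsection{Conclusion}
Fix $s\in(0,2]$, put $H=s\Delta_x$, and let $R(m)$ be as in Corollary~\ref{cor:tuples}. The gap following $m$ has length at most $H$ exactly when $R(m)\ge1$. We have
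\[
R-\tfrac12R(R-1)\le\mathbf 1_{R\ge1}\le R
\]
for every integer $R\ge0$. Corollary~\ref{cor:tuples} and Proposition~\ref{prop:pairs}, the latter applied with $x/2$, give
\[
\sum_mR(m)\asymp sN(x),\qquad\sum_mR(m)(R(m)-1)\ll s^2N(x)
\]
for large $x$, with absolute constants. Hence the proportion of old spacings not exceeding $s\Delta_x$ is $\asymp s$ when $s$ is small. By monotonicity the same holds for all $s\in(0,2]$.

Now let $s\le1$. Apply part (2) of Theorem~\ref{thm:main}, with $k=1$, to a continuous function between $\mathbf 1_{[0,s/2]}$ and $\mathbf 1_{[0,s]}$ on $[0,\infty)$, and to one between $\mathbf 1_{[0,s]}$ and $\mathbf 1_{[0,2s]}$. This transfers both bounds to the new spacings and proves Theorem~\ref{thm:norep}. \qed

\end{document}
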